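\documentclass[reqno,centertags,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Hele-Shaw flow with rough drift]{Regularity and Uniqueness for Hele-Shaw Flow with Source and Rough Drift}
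\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hele-Shaw flow with a positive source and a drift that has bounded divergence but is only H\"older continuous in space, with any exponent. Transport by such a field is ill-posed. We show that the pressure restores both uniqueness and regularity. A smooth initial patch has exactly one weak solution, even through changes of topology. Its free boundary is $C^{1,\alpha}$ outside a closed set, whose dimension is at most $d-2$ for almost every time. This holds for all time if the drift is log-Lipschitz, on any given time interval for small H\"older perturbations of such a drift, and for a short time in general. A large H\"older drift can destroy the patch in finite time. The proof rests on a local criterion, with a sharp exponent, that requires neither flatness nor monotonicity.
\end{abstract}
\maketitle

\section{Introduction}

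Fix $d\ge2$, a bounded vector field $b(x,t)$ and a bounded function $f(x,t)\ge0$. This paper concerns the problem
\begin{equation}\label{HS}
\left\{\begin{aligned}
-\Delta u&=f&&\text{in }\{u>0\},\\
u_t&=|\nabla u|^2+b\cdot\nabla u&&\text{on }\partial\{u>0\}.
\end{aligned}\right.
\end{equation}
The set $\{u>0\}$ is carried by the drift $-b$ and pushed outward by the pressure $u$, with normal velocity $|\nabla u|-b\cdot\nu$. The weak form of \eqref{HS} is
\begin{equation}\label{W}
\rho_t=\Delta u+b\cdot\nabla\rho+f\rho,\qquad 0\le\rho\le1,\quad u\ge0,\quad u(1-\rho)=0,
\end{equation}
where $b\cdot\nabla\rho:=\dv(\rho b)-\rho\dv b$. A solution whose density $\rho$ is an indicator function is called a \emph{patch}. The problem models tumor growth \cite{PQV} and congested motion \cite{MRS,CKY}.

\medskip

When $b=0$, the time integral of $u$ solves an obstacle problem \cite{EJ}. Caffarelli's theory then splits the free boundary into a regular part and a small singular set. We refer to \cite{FRS} for the injection problem and to \cite{MPQ,CoJK,CKM} for flows with a source. A general drift destroys this structure. Kim and Zhang \cite{KZ} used instead the perturbative method of \cite{CJK}. For Lipschitz $b$ and H\"older $f$, they proved that a free boundary close to a Lipschitz graph of small slope is Lipschitz, and under further hypotheses that $u$ is non-degenerate. Zhang \cite{Z} recently improved Lipschitz to $C^1$. The Lipschitz condition on $b$ is regarded in \cite{KZ} as optimal, because a H\"older drift can preserve a corner and sharpen it into a cusp. Uniqueness is known for Sobolev drifts \cite{I}, that is, within the range of the DiPerna--Lions theory \cite{DL}.

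There is good reason to expect trouble for H\"older drifts. For every $\gamma<1$ there are arbitrarily small divergence-free $C^\gamma$ fields for which bounded solutions of $\rho_t=b\cdot\nabla\rho$ are not unique \cite{ABC}. There are also such fields that mix a smooth function completely in finite time \cite{ACM}. We show that the pressure suppresses both effects.

\medskip

{\bf Main theorem:} {\it Let $f$ be bounded and bounded away from zero, and let $b$ be H\"older continuous in space with bounded divergence. Then a smooth initial patch generates a unique weak solution on a time interval $[0,T_*)$. It remains a patch, and its free boundary is $C^{1,\alpha}$ outside a singular set of dimension at most $d-2$ for a.e.\ time. Moreover $T_*=\infty$ if $b$ is log-Lipschitz, and $T_*$ is as large as we wish if $b$ is a small $C^\gamma$ perturbation of a given log-Lipschitz field.}

\medskip

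Pieces of the patch may collide and holes may close before $T_*$. Thus uniqueness is not a consequence of the existence of a classical solution. For large H\"older drifts some restriction on time is necessary (Example \ref{E.mix}). Corners are a real obstruction, but only those that are sharp enough in terms of $\gamma$, and we identify the threshold exponent (Theorem \ref{A} and Example \ref{E.cone}).

\medskip

$\circ$ {\it The regularization mechanism and the main ingredients:}

\smallskip

We have no flow map, no comparison principle and no exact obstacle problem at our disposal. We use instead a competition between time scales. If $u\gtrsim r^{1+\kappa}$ on average in a ball of radius $r$, the free boundary crosses the ball in time $r^{1-\kappa}$. In that time a $C^\gamma$ drift distorts the ball by a relative amount $r^{\gamma-\kappa}$. So for $\kappa<\gamma$, the integral of $u$ along \emph{one} streamline, over the crossing time, nearly solves the obstacle problem.

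Global solutions of the obstacle problem are convex. Hence at a smaller scale the patch nearly contains a half ball at each of its points, whether regular or singular. This forces almost linear growth of $u$, which is better than what was assumed, and the argument can be repeated. The same estimate looks slightly forward in time, and this allows continuation. Finally, the regularity so obtained is enough to control the commutator in an $L^1$ estimate, with derivatives of $\rho$ in place of the missing derivatives of $b$.

\subsection{Statement of results and outline of the paper}

Let $\Omega(t)$ be the largest open set on which $\rho(\cdot,t)=1$ a.e., and let $S(t)$ be the support of $\rho(\cdot,t)$. The \emph{free boundary} is $\Gamma(t):=S(t)\setminus\Omega(t)$. A priori it may have interior points. We write $\calQ_r:=B_r\times(-r,0]$. A solution is called \emph{partially regular} in a region if the following statements hold there.

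\begin{itemize}
\item[(R1)] For every $t$, $\Gamma(t)=\partial\Omega(t)$ has measure zero and $\rho(\cdot,t)=\chi_{\Omega(t)}$. For every $\sigma>0$ there is $c_\sigma>0$ with $\fint_{B_r(x)}u(\cdot,t)\ge c_\sigma r^{1+\sigma}$ for a.e.\ $t$, all $x\in S(t)$ and all small $r$.
\item[(R2)] For every $t$, $\Gamma(t)$ is the disjoint union of a relatively open set $\Reg(t)$ and a set $\Sigma(t)$. Near a point of $\Reg(t)$, $\Omega(t)$ is the supergraph of a $C^{1,\alpha}$ function. If $x\in\Sigma(t)$, then $B_r(x)\setminus\Omega(t)$ lies in a slab of width $o(r)$.
\item[(R3)] For a.e.\ $t$, the upper Minkowski dimension of $\Sigma(t)$ is at most $d-2$, $u$ is $C^{1,\alpha}$ up to $\Reg(t)$, $|\nabla u|>0$ there, and
\[
\Delta u+f\rho=|\nabla u|\,\calH^{d-1}|_{\Reg(t)} .
\]
Moreover $\calH^{d-1}(\Gamma(t))$ is bounded by an integrable function of $t$.
\end{itemize}

The first result is local.

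\begin{thm}\label{A}
Let $0<\kappa<\gamma\le1$ and $\Lambda\ge1$. There are $\alpha=\alpha(d,\gamma,\kappa)>0$ and $\eps_0=\eps_0(d,\gamma,\kappa,\Lambda)>0$ with the following property. Let $(\rho,u)$ be a weak solution of \eqref{W} in $\calQ_2$, with
\[
\|b(\cdot,t)\|_{C^{0,\gamma}}\le\Lambda,\qquad |b|+|\dv b|\le\Lambda,\qquad 0\le f\le\Lambda .
\]
Suppose that for some $\eps\le\eps_0$,
\begin{equation}\label{hyp}
\fint_{B_r(x)}u(\cdot,t)\ge\Lambda^{-1}r^{1+\kappa}\quad\text{for a.e. }t\in(-1,0],\text{ all }x\in S(t)\cap B_1\text{ and all }r\in[\eps,\eps^{1/2}].
\end{equation}
Then the solution is partially regular in $\calQ_{1/2}$.

Suppose in addition that for all $t\in(-1,0]$ and $x\in\Gamma(t)\cap B_1$, the set $B_\eps(x)\setminus S(t)$ contains a ball of radius $\eps/\Lambda$. Then in $\calQ_{1/2}$ there are no singular points, the $C^{1,\alpha}$ bounds are uniform, and $|\nabla u|\ge c>0$ on $\Gamma(t)$ for a.e.\ $t$.
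\end{thm}

Both hypotheses hold, for a multiple of $\eps$, in the setting of \cite{KZ}: there $u$ is $\eps$-monotone in a wide cone and bounded below at a reference point (see \cite[Section 3.2]{KZ}). So for weak solutions, Theorem \ref{A} gives $C^{1,\alpha}$ regularity and non-degeneracy in that setting, with $b$ only H\"older and $f$ only bounded. It is false for $\kappa=\gamma$.

The second result is global and assumes nothing about the solution.

\begin{thm}\label{B}
Let $\Omega_0\subset\R^d$ be a bounded open set with $C^3$ boundary, $\gamma\in(0,1)$, $\Lambda\ge1$ and $\lambda\ge0$. Assume that $\Lambda^{-1}\le f\le\Lambda$, $|b|+|\dv b|\le\Lambda$, and
\begin{equation}\label{mod}
|b(x,t)-b(y,t)|\le\Lambda|x-y|\log\frac1{|x-y|}+\lambda|x-y|^\gamma\qquad\text{for }|x-y|\le\tfrac12 .
\end{equation}
There is $T_*(\lambda)\in(0,\infty]$, depending also on $d,\gamma,\Lambda,\Omega_0$, with
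\[
T_*(0)=\infty\quad\text{and}\quad T_*(\lambda)\to\infty\ \text{ as }\lambda\to0,
\]
such that for $T<T_*(\lambda)$ the following hold.
\begin{itemize}
\item[(i)] Problem \eqref{W} has exactly one weak solution in $\R^d\times[0,T]$ with $\rho(\cdot,0)=\chi_{\Omega_0}$.
\item[(ii)] This solution is partially regular in $\R^d\times[0,T]$, with $\alpha=\alpha(d,\gamma)$.
\end{itemize}
\end{thm}

\begin{remark}
1. The proof of (ii) uses $f\ge\Lambda^{-1}$ only on $\Omega(t)$, and $f\ge0$ elsewhere. It therefore applies to the congested aggregation model of \cite{CKY}, in which $f=\rho$ and $b=\nabla\Delta^{-1}\rho$ is log-Lipschitz. Every weak solution of that model starting from a smooth patch is partially regular for all time.

2. We do not know whether $T_*(\lambda)=\infty$ for small $\lambda>0$, and we make no claim that $\alpha$ or the bound $d-2$ is optimal. The bound on $\dv b$ is needed for our notion of solution.
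\end{remark}

Section \ref{S2} collects preliminaries. Section \ref{S3} estimates the time needed to fill a ball and contains the examples. Section \ref{S4} approximates the flow by the obstacle problem, and Section \ref{S5} shows that non-degeneracy passes to smaller scales. Theorems \ref{A} and \ref{B} are proved in Sections \ref{S6} and \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Weak solutions}

Throughout, $b$, $\dv b$ and $f\ge0$ are bounded and measurable, and $b$ is H\"older continuous in $x$.

\begin{definition}
Let $U$ be open and $I$ an interval. A \emph{weak solution} in $U\times I$ is a pair with $0\le\rho\le1$, $\rho$ weakly-$*$ continuous in $t$, $0\le u\in L^2_{loc}(I;H^1_{loc}(U))$ and $u(1-\rho)=0$, such that
\begin{equation}\label{weak}
\frac d{dt}\int\rho\phi=-\int\nabla u\cdot\nabla\phi+\int\rho\,\big(\phi_t-\dv(\phi b)+f\phi\big)
\end{equation}
for all Lipschitz $\phi$ with compact support in $x$. For the Cauchy problem in $\R^d\times[0,T]$ we also require $\rho\in L^\infty(0,T;L^1)$ and $u\in L^2(0,T;H^1)$.
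\end{definition}

We call a set \emph{saturated} at time $t$ if it lies in $\Omega(t)$, and \emph{empty} if it does not meet $S(t)$. The argument for the next lemma is standard; compare \cite{MRS}.

\begin{lemma}\label{L.comp}
For a.e.\ $t$ we have $\int\nabla u\cdot\nabla\phi=\int f\phi$ for all compactly supported $\phi\in H^1$ with $\phi(1-\rho(\cdot,t))=0$. Moreover $\mu_t:=\Delta u+f\chi_{\{u>0\}}$ is a non-negative measure.
\end{lemma}

\begin{proof}
The map $t\mapsto\rho(\cdot,t)\in H^{-1}_{loc}$ is differentiable a.e. Take such a $t$, and assume without loss that $\phi\ge0$. Then $s\mapsto\int\phi\rho(\cdot,s)$ is maximal at $s=t$, so the right side of \eqref{weak} vanishes. Since $\phi$ and $\nabla\phi$ vanish a.e.\ on $\{\rho<1\}$, we may replace $\rho$ by $1$ there. This is the first claim. For the second, take $\phi=\psi\min\{u/s,1\}$ with $0\le\psi\in C_c^\infty$ and let $s\to0$.
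\end{proof}

So $u$ is superharmonic in $\Omega(t)$, and $\Delta u\ge-f$ everywhere. Since $\chi_{\{u>0\}}\le\rho$, for $\phi\ge0$ we have
\begin{align}
\frac d{dt}\int\rho\phi&\ge\int\phi\,d\mu_t+\int\rho\,(\phi_t-\dv(\phi b)),\label{sup}\\
\frac d{dt}\int(1-\rho)\phi&\le-\int\phi\,d\mu_t+\int(1-\rho)(\phi_t-\dv(\phi b)).\label{sub}
\end{align}

\subsection{Streamlines and rescaling}

A \emph{streamline} is any solution of $X'=-b(X,t)$. Streamlines exist through every point, but need not be unique. For a streamline $X$ and $r>0$, the functions
\[
\rho(X(t)+rx,t),\qquad r^{-2}u(X(t)+rx,t)
\]
solve \eqref{W} with drift $r^{-1}(b(X+rx,t)-b(X,t))$ and source $f(X+rx,t)$. We call this the solution \emph{rescaled at scale $r$ along $X$}. Time is not rescaled.

For a solution in a cylinder over $[t_1,t_0]$, we denote by $\delta$ any positive number with
\begin{equation}\label{delta}
\int_{t_1}^{t_0}\big(\|b\|_\infty+\|\dv b\|_\infty+\|f\|_\infty\big)dt\le\delta .
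\end{equation}
Magnifying a fixed ball of radius $s<1$ to unit size replaces $u$ by $u/s^2$ and $\delta$ by $\delta/s$.

We fix a function $L(r)\ge1$, defined for small $r$, such that
\begin{equation}\label{L}
r^{-1}\osc_{B_{20r}(x)}b(\cdot,t)+\|\dv b\|_\infty+\|f\|_\infty\le L(r),\qquad L\text{ is non-increasing},\quad r^{1-\gamma}L(r)\text{ is non-decreasing}.
\end{equation}
In Theorem \ref{A} we take $L(r)=C\Lambda r^{\gamma-1}$. The solution rescaled at scale $r$ satisfies \eqref{delta} in $B_{20}$ with $\delta=L(r)(t_0-t_1)$.

\begin{definition}
We say that $N(r,\tau)$ holds in a region if $\fint_{B_r(x)}u(\cdot,t)\ge r^2/\tau$ for a.e.\ $t$ and all $x\in S(t)$ with $(x,t)$ in the region.
\end{definition}

\subsection{The obstacle problem}

We use the following facts from \cite{C77,C98}; see also \cite[Chapters 3--6]{PSU}. Locally bounded families of solutions of $\Delta v=\chi_{\{v>0\}}$, $v\ge0$, are compact in $C^1_{loc}$, and their limits are solutions. If $v_n\to v$, then by non-degeneracy $v_n$ vanishes on any compact subset of the interior of $\{v=0\}$ for large $n$.

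\begin{theorem}[Caffarelli]\label{T.caf}
There is $\beta=\beta(d)\in(0,1)$, and for each $\eta\in(0,\frac1{10}]$ there are $\theta_\eta,c_\eta\in(0,\frac1{20})$ and $C_\eta$, such that the following holds. Let $v\ge0$ solve $\Delta v=\chi_{\{v>0\}}$ in $B_{1/4}$, with $0\in\partial\{v>0\}$, and let $\ell\le\theta_\eta$.
\begin{itemize}
\item[(i)] For each $y\in B_\ell\cap\overline{\{v>0\}}$ there is a unit vector $e$ with $v>0$ in $B_\ell(y)\cap\{(x-y)\cdot e>\eta\ell\}$.
\item[(ii)] Either $\{v=0\}\cap B_\ell\subset\{|x\cdot e|\le\eta\ell\}$ for some unit vector $e$, or in $B_{c_\eta\ell}$ we have, after a rotation,
\[
\{v>0\}=\{x_d>g(x')\},\quad |\nabla g|\le1,\quad [\nabla g]_{C^\beta}\le C_\eta\ell^{-\beta},\quad v\ge\tfrac14\dist(\cdot,\{v=0\})^2 .
\]
\end{itemize}
\end{theorem}

Part (ii) is Caffarelli's regularity theorem together with the Schauder estimate for $\nabla v$. Part (i) follows by compactness. Indeed, as $\ell\to0$ the functions $\ell^{-2}v(\ell x)$ subconverge to a global solution, which is convex. By non-degeneracy the limit of $y/\ell$ is not interior to its zero set, and a supporting hyperplane gives $e$.

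\section{Expansion of the saturated set, and examples}\label{S3}

\subsection{Filling a ball}

Parts (b) and (c) below are analogues of two lemmas of Caffarelli and Friedman \cite{CF} for the porous medium equation. We give proofs that avoid the comparison principle.

\begin{lemma}\label{L.fill}
There are dimensional constants $\delta_0\le\frac12$ and $K_0$ such that the following holds for a solution in $B_4\times[t_1,t_0]$ with $\delta\le\delta_0$.
\begin{itemize}
\item[(a)] If $B_3\subset\Omega(t_1)$, then $B_2\subset\Omega(t_0)$. If $B_1$ meets $S(t_1)$, then $B_2$ meets $S(t_0)$.
\item[(b)] If $\int_{t_1}^{t_0}\int_{B_1}u\ge K_0$, then $B_2\subset\Omega(t_0)$.
\item[(c)] If $B_4$ is empty at time $t_1$ and $\int_{t_1}^{t_0}\int_{B_4}u\le1/K_0$, then $B_1$ is empty at time $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R(t):=3-\int_{t_1}^t\|b\|_\infty\in[\frac52,3]$, $\phi:=(R(t)-|x|)_+$ and $H(t):=\int(1-\rho)\phi$. Since $\phi_t-b\cdot\nabla\phi\le0$, \eqref{sub} gives
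\begin{equation}\label{H}
H'\le-\int\phi\,d\mu_t+\|\dv b\|_\infty H .
\end{equation}

(a) The first claim follows from \eqref{H} and Gronwall's inequality. The second follows in the same way from \eqref{sup}, with the increasing radius $1+\int_{t_1}^t\|b\|_\infty$.

(b) Fix a time at which Lemma \ref{L.comp} holds. Let $B:=B_{R(t)}$, and let $h\ge0$ be harmonic with $u-h\in H^1_0(B)$. Since $\Delta u\ge-f$, and by Harnack's inequality,
\[
\int_{B_1}u\le|B_1|h(0)+C\|f\|_\infty,\qquad h\ge c\,h(0)\phi\quad\text{in }B .
\]
Let $E:=\{u=0\}\cap B$, and let $\psi\in H_0^1(B)$ solve $-\Delta\psi=\chi_E$. Then $|\nabla\psi(x)|\le C\int_E|x-y|^{1-d}dy\le C|E|^{1/d}$, so $0\le\psi\le C|E|^{1/d}\phi$. Hence
\[
c\,h(0)\int_E\phi\le\int_E(h-u)=-\int\nabla\psi\cdot\nabla u\le\int\psi\,d\mu_t\le C|E|^{1/d}\int\phi\,d\mu_t .
\]
We have $\int_E\phi\ge c|E|^2$ and $\int_E\phi\ge H$. It follows that $\int\phi\,d\mu_t\ge c\,h(0)H^{1-\frac1{2d}}$.

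If $H(t_0)>0$, then $H>0$ on $[t_1,t_0]$ by \eqref{H}, and
\[
\big(H^{\frac1{2d}}\big)'\le-c\int_{B_1}u+C(\|f\|_\infty+\|\dv b\|_\infty).
\]
As $H\le C$, this is impossible for large $K_0$.

(c) Put $\zeta:=R(t)-|x|$, $a_j:=1-2^{-j}$, $a_j':=\frac12(a_j+a_{j+1})$ and
\[
m_j:=\sup_t\int_{\{\zeta>a_j\}}\rho,\qquad P(t):=\sup_{B_3}u+\|f\|_\infty .
\]
The mean value inequality gives $\int P\,dt\le C(K_0^{-1}+\delta)$. Choose a cutoff $\xi$ with $\chi_{\{\zeta>a_j'\}}\le\xi\le\chi_{\{\zeta>a_j\}}$ and $|\nabla\xi|\le C2^j$. The function $\xi u$ vanishes outside a set of measure at most $m_j$. Lemma \ref{L.comp} with the test function $\xi^2u$ gives
\[
\int|\nabla(\xi u)|^2=\int\big(u^2|\nabla\xi|^2+f\xi^2u\big)\le C4^jP^2m_j .
\]
By the Faber--Krahn and Cauchy--Schwarz inequalities, $\int\xi u\le C2^jPm_j^{1+1/d}$.

The function $\phi_j:=(\zeta-a_j')_+^2$ satisfies $\partial_t\phi_j-b\cdot\nabla\phi_j\le0$ and $\Delta\phi_j\le2\chi_{\{\zeta>a_j'\}}$. So \eqref{weak} and Gronwall's inequality yield
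\[
m_{j+1}\le C4^j\sup_t\int\rho\phi_j\le C8^jm_j^{1+1/d}\int P\,dt .
\]
Since $m_0\le|B_3|$, we get $m_j\to0$ if $K_0^{-1}$ and $\delta_0$ are small. Thus $\rho=0$ on $\{\zeta>1\}$, which contains $B_1$.
\end{proof}

\begin{lemma}[Crossing time]\label{L.cross}
There is a dimensional constant $K$ with the following property. Let $X$ be a streamline on $[t_1,t_0]$, where $t_1+K\tau\le t_0$ and $L(r)(t_0-t_1)\le\delta_0$. Suppose that $N(r,\tau)$ holds in $\{|x-X(t)|<2r,\ t_1\le t\le t_1+K\tau\}$. If $B_r(X(t_1))$ meets $S(t_1)$, then $B_r(X(t_0))\subset\Omega(t_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L.fill}(a), $B_{2r}(X(t))$ meets $S(t)$ for every $t\in[t_1,t_0]$. Hence $\int_{B_{3r}(X(t))}u\ge|B_r|r^2/\tau$ for a.e.\ $t\le t_1+K\tau$. The solution rescaled at scale $3r$ then satisfies the hypothesis of Lemma \ref{L.fill}(b) if $K$ is large.
\end{proof}

Nothing is assumed about $u$ after time $t_1+K\tau$. This will be important in Section \ref{S7}.

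\subsection{Examples: corners and mixing}

The first example is close to those in \cite[Section 3.5]{KZ}. It shows that $\kappa<\gamma$ is sharp.

\begin{example}\label{E.cone}
Let $d=2$, $f=0$ and $W:=\{|\arg z|<\frac{\pi}{2(1+\gamma)}\}$. Put $\rho=\chi_W$ and $u=\chi_W\operatorname{Re}z^{1+\gamma}$. Extend $\psi=\operatorname{Im}z^{1+\gamma}$ from $W$ to a homogeneous function that is smooth away from $0$. Then $b:=(-\psi_{x_2},\psi_{x_1})$ is divergence free, belongs to $C^{0,\gamma}$, and equals $-\nabla u$ in $W$. So $(\rho,u)$ is a stationary solution. It satisfies \eqref{hyp} at all scales with $\kappa=\gamma$, but (R2) fails at the vertex.
\end{example}

The second example shows that Theorem \ref{B} cannot hold with $T_*=\infty$ for all $\lambda$.

\begin{example}\label{E.mix}
Let $d=2$, $f=1$ and $\gamma<1$. We use the mixer of \cite{ACM}, run with geometrically decreasing time steps as in \cite{BD}. It is a compactly supported divergence-free field $b\in L^\infty(0,1;C^{0,\gamma})$, Lipschitz in $x$ locally uniformly for $t<1$, which transports some nonzero $\Theta_0\in C_c^\infty$ weakly to $0$ as $t\uparrow1$.

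This convergence is not strong. So, by the layer cake formula and Sard's theorem, some smooth bounded set $\Omega_0=\{\pm\Theta_0>c\}$ has a transported indicator whose weak limit $\bar\rho$ is not an indicator.

Let $\rho$ be any solution with initial datum $\chi_{\Omega_0}$ and drift $nb(x,nt)$. Using transported test functions in \eqref{sup}, we find $\rho(\cdot,\frac1n)\ge\bar\rho$. Also $\int\rho(\cdot,\frac1n)=e^{1/n}\int\bar\rho$. Thus $\rho(\cdot,\frac1n)\to\bar\rho$ in $L^1$, and for large $n$ the solution is not a patch at time $\frac1n$.
\end{example}

\section{Approximation by the obstacle problem}\label{S4}

In the next two propositions, $(\rho,u)$ is a solution in $B_1\times[t_1,t_0]$ such that
\begin{equation}\label{norm}
B_1\text{ is empty at time }t_1,\qquad 0\in\Gamma(t_0).
\end{equation}
We set $a:=1/(d+6)$.

\begin{proposition}\label{P.obs}
Assume \eqref{norm}, and let $\delta$ be smaller than a dimensional constant. Then there is a solution $v$ of the obstacle problem in $B_{3/4}$ with $0\le v\le C$ such that, for $s:=\delta^a$ and all $y\in B_{1/2}$:
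\begin{itemize}
\item[(a)] if $v=0$ in $B_{4s}(y)$, then $B_s(y)$ is empty at time $t_0$;
\item[(b)] if $v\ge Cs^2$ in $B_s(y)$, then $B_s(y)$ is saturated at time $t_0$.
\end{itemize}
Here $C=C(d)$.
\end{proposition}

\begin{proof}
1. Let $w:=\int_{t_1}^{t_0}u\,dt$ and $\rho_0:=\rho(\cdot,t_0)$. Integrating \eqref{W} in time gives
\[
\Delta w=\rho_0-\dv F-g,\qquad F:=\int\rho b\,dt,\quad g:=\int\rho(f-\dv b)\,dt,\quad |F|,|g|\le\delta .
\]
Since $0\notin\Omega(t_0)$, Lemma \ref{L.fill}(b) at scale $\frac14$ gives $\int_{B_{1/4}}w\le C$. By Harnack's inequality \cite[Theorems 8.17, 8.18]{GT}, $w\le C$ in $B_{7/8}$.

\smallskip

2. We claim that
\begin{equation}\label{compl}
\int_{B_{3/4}}w(1-\rho_0)\le C\delta .
\end{equation}
Let $\xi$ be a cutoff that equals $1$ on $B_{3/4}$ and is supported in $B_{13/16}$. For a.e.\ $t$, the function $\phi:=\xi u(\cdot,t)$ satisfies $\int(1-\rho(\cdot,t))\phi=0$. By approximation we may use this time-independent $\phi$ in \eqref{sub} on $[t,t_0]$. We obtain
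\[
\int(1-\rho_0)\,\xi u(\cdot,t)\le\delta\|\xi u(\cdot,t)\|_{W^{1,1}}\le C\delta\Big(\int_{B_{7/8}}u(\cdot,t)+\|f(\cdot,t)\|_\infty\Big).
\]
The last step uses the mean value and Caccioppoli inequalities for $\Delta u\ge-f$. Integration in $t$ gives \eqref{compl}.

\smallskip

3. Let $v$ solve the obstacle problem in $B_{3/4}$ with $z:=w-v\in H^1_0(B_{3/4})$. Then $0\le v\le C$. Pointwise,
\[
-z\,(\rho_0-\chi_{\{v>0\}})=w(\chi_{\{v>0\}}-\rho_0)-v(1-\rho_0)\le w(1-\rho_0).
\]
Testing the equation for $z$ with $z$, we get $\|\nabla z\|_2^2\le C\delta+C\delta\|\nabla z\|_2$. So $\|z\|_2\le C\delta^{1/2}$, and
\[
\fint_{B_{4s}(y)}|w-v|\le C\delta^{1/2}s^{-d/2}=Cs^3 .
\]
Since $s$ and $\delta/s$ are small, (a) and (b) follow from parts (c) and (b) of Lemma \ref{L.fill}, applied at scale $s$ around $y$.
\end{proof}

\begin{definition}
Fix $t$ and $\eta,r>0$. Each of the following means that the stated condition holds for some unit vector $e$.
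\begin{itemize}
\item $y\in S(t)$ has an \emph{$\eta$-half ball} at scale $r$ if $B_r(y)\cap\{(x-y)\cdot e>\eta r\}$ is saturated.
\item $y\in\Gamma(t)$ is \emph{$\eta$-flat} at scale $r$ if, in addition, $B_r(y)\cap\{(x-y)\cdot e<-\eta r\}$ is empty.
\item $y\in\Gamma(t)$ is \emph{$\eta$-thin} at scale $r$ if $B_r(y)\setminus\Omega(t)\subset\{|(x-y)\cdot e|\le\eta r\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P.geo}
For $\eta\in(0,\frac1{10}]$ there are $\theta,c,C>0$ and $\delta_1\in(0,\delta_0]$, depending only on $d$ and $\eta$, such that if \eqref{norm} holds and $\delta\le\delta_1$, then at time $t_0$:
\begin{itemize}
\item[(i)] every $y\in S(t_0)\cap B_\theta$ has an $\eta$-half ball at scale $\theta$;
\item[(ii)] either $0$ is $\eta$-thin at scale $\theta$, or every point of $\Gamma(t_0)\cap B_c$ is $C(\ell^\beta+\delta^a/\ell)$-flat at every scale $\ell\le c$.
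\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta:=\frac12\theta_{\eta/4}$. It suffices to prove the conclusions, with fixed $c$ and $C$, along a subsequence of any sequence of solutions with $\delta_n\to0$. Let $v_n$ be given by Proposition \ref{P.obs}, and assume $v_n\to v$. Then, within $B_{1/2}$ and for large $n$:
\begin{equation}\label{star}
\begin{gathered}
\text{any given compact subset of }\{v>0\}\text{ is saturated, and}\\
\text{any given compact subset of the interior of }\{v=0\}\text{ is empty.}
\end{gathered}
\end{equation}
In particular $0\in\partial\{v>0\}$, and every limit of points $y_n\in S_n(t_0)\cap B_\theta$ lies in $\overline{\{v>0\}}$. We apply Theorem \ref{T.caf} to $v$, with $\eta/4$ and $\ell=2\theta$. Its first part and \eqref{star} give (i). If $\{v=0\}\cap B_{2\theta}$ lies in the slab, then \eqref{star} shows that $0$ is $\eta$-thin at scale $\theta$ for large $n$.

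Otherwise $\{v>0\}$ is a supergraph of slope at most $1$ in $B_{2c_{\eta/4}\theta}$. Let $\ell_1:=\min\{c_{\eta/4}\theta,\theta_{1/20}\}$. For large $n$ there are points $x_n\in\partial\{v_n>0\}$ with $x_n\to0$, and $v_n$ vanishes on a ball of radius $\ell_1/5$ in $B_{\ell_1}(x_n)$. So Theorem \ref{T.caf}(ii), with $\eta=\frac1{20}$ and $\ell=\ell_1$, applies to $v_n$ at $x_n$ and gives the second alternative. Hence, in a fixed ball $B_{4c}$, the set $\{v_n>0\}$ is a supergraph with a fixed $C^{1,\beta}$ bound, and $v_n\ge\frac14\dist(\cdot,\{v_n=0\})^2$.

By Proposition \ref{P.obs}, points of $B_{3c}$ at distance at least $C\delta_n^a$ above the graph are saturated, and those at that distance below it are empty. Thus $\Gamma_n(t_0)\cap B_c$ lies within $C\delta_n^a$ of the graph. Comparing the graph with its tangent planes gives (ii).
\end{proof}

\begin{corollary}\label{C.geo}
Let $t_1+K\tau\le t_0$ and $L(R)(t_0-t_1)\le\delta_1$. Let $y\in S(t_0)$. Suppose that $N(R,\tau)$ holds for times in $[t_1,t_1+K\tau]$, within distance $3R+\|b\|_\infty(t_0-t_1)$ of $y$. Then $y$ has an $\eta$-half ball at scale $\theta R$ at time $t_0$. If $y\in\Gamma(t_0)$, then Proposition \ref{P.geo}(ii) applies to the solution rescaled at scale $R$ along a streamline through $(y,t_0)$, with $\delta=L(R)(t_0-t_1)$.
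\end{corollary}

\begin{proof}
Let $x_0\in\Gamma(t_0)\cap B_{\theta R}(y)$, and let $X$ be a streamline through $(x_0,t_0)$. By Lemma \ref{L.cross}, $B_R(X(t_1))$ is empty at time $t_1$. So the rescaled solution satisfies \eqref{norm}, and Proposition \ref{P.geo} applies. If there is no such $x_0$, then $B_{\theta R}(y)$ is saturated.
\end{proof}

\section{Non-degeneracy passes to smaller scales}\label{S5}

\begin{lemma}\label{L.grow}
There is $c_0=c_0(d)>0$ with the following property. Let $t$ be a time at which Lemma \ref{L.comp} holds, and let $\vartheta\in(0,1]$. If $y$ has a $\frac\vartheta{16}$-half ball at scale $4r$, in direction $e$, then $z:=y+2re\in S(t)$ and
\[
\fint_{B_{\vartheta r}(y)}u\ge c_0\vartheta\fint_{B_r(z)}u .
\]
\end{lemma}

\begin{proof}
The function $u\ge0$ is superharmonic in $D:=B_{4r}(y)\cap\{(x-y)\cdot e>\vartheta r/4\}$, and $B_r(z)$ is at distance at least $3r/4$ from $\partial D$. The weak Harnack inequality and Hopf's barrier, in balls of radius $r$ tangent to the flat face, give
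\[
u(x)\ge\frac cr\Big((x-y)\cdot e-\frac{\vartheta r}4\Big)\fint_{B_r(z)}u\qquad\text{in }D\cap B_r(y).
\]
Now integrate over $B_{\vartheta r}(y)\cap\{(x-y)\cdot e>\vartheta r/2\}$.
\end{proof}

Given $\kappa\in(0,\gamma)$, we fix $\vartheta\in(0,\frac12)$ with $\vartheta^\kappa\le c_0$, and put $\eta:=\vartheta/16$. Let $\theta,\delta_1$ be the constants of Proposition \ref{P.geo} for this $\eta$, and set
\begin{equation}\label{par}
M:=\frac4{\theta\vartheta},\qquad\delta_*:=\frac{\delta_1}{KM}.
\end{equation}
By Lemma \ref{L.grow},
\begin{equation}\label{step}
N(r,\tau)\ \text{ and }\ \eta\text{-half balls at scale }4r\quad\Longrightarrow\quad N(\vartheta r,\vartheta^{1-\kappa}\tau),
\end{equation}
in a region that is smaller by $2r$ in space.

\begin{proposition}\label{P.iter}
Let $\tau(r):=\tau_0(r/\eps)^{1-\kappa}$, where $\tau_0L(\eps)\le\delta_*$. Put $h:=C(\eps+(1+\|b\|_\infty)\tau_0)$, with a suitable $C=C(d,\gamma,\kappa)$. Consider a solution in $B_{R_0+h}\times(T_1,T_2]$. If $N(r,\tau(r))$ holds in $B_{R_0}\times(T_1,T_2]$ for all $r\in[\eps,M\eps]$, then it holds for all $r\le M\eps$ in $B_{R_0-h}\times(T_1+h,T_2]$. The values $R_0=\infty$ and $T_1=-\infty$ are allowed.
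\end{proposition}

\begin{proof}
Let $r\in[\eps,\eps/\vartheta]$ and $R:=4r/\theta\in[\eps,M\eps]$. Then
\[
K\tau(R)L(R)\le KM\tau_0L(\eps)\le\delta_1 .
\]
Corollary \ref{C.geo}, with $t_1=t_0-K\tau(R)$, gives $\eta$-half balls at scale $\theta R=4r$. By \eqref{step}, $N(\vartheta r,\tau(\vartheta r))$ holds. So the hypothesis holds with $(\vartheta\eps,\vartheta^{1-\kappa}\tau_0)$ in place of $(\eps,\tau_0)$, in a cylinder that is smaller by $C(\eps+(1+\|b\|_\infty)\tau_0)$. By \eqref{L},
\[
\vartheta^{1-\kappa}\tau_0L(\vartheta\eps)\le\vartheta^{\gamma-\kappa}\tau_0L(\eps)\le\delta_* .
\]
We can therefore iterate. The losses in the size of the cylinder form a geometric series.
\end{proof}

\section{Regular and singular points}\label{S6}

In this section we prove Theorem \ref{A}. Hypothesis \eqref{hyp} says that $N(r,\Lambda r^{1-\kappa})$ holds in $\calQ_1$ for $r\in[\eps,\eps^{1/2}]$. Since $\Lambda\eps^{1-\kappa}L(\eps)=C\Lambda^2\eps^{\gamma-\kappa}$, Proposition \ref{P.iter} applies if $\eps_0$ is small. It gives $N(r,\Lambda r^{1-\kappa})$ in $\calQ_{7/8}$ for all $r\le\eps^{1/2}$. Hence, for every $\eta$, Corollary \ref{C.geo} applies in $\calQ_{3/4}$ at all small scales $R$, with
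\begin{equation}\label{dR}
\delta=CR^{\gamma-\kappa}.
\end{equation}
Here ``small'' means $R\le\eps^{1/2}$ and $R$ below a constant that does not depend on $\eps$.

In particular, every point of $S(t)$ has half balls at all small scales. So $S(t)=\overline{\Omega(t)}$, and $|\Gamma(t)|=0$ by the Lebesgue density theorem. Since $\eta$ is arbitrary, we may iterate \eqref{step} with any $\sigma>0$ in place of $\kappa$. This gives
\begin{equation}\label{sig}
N(r,C_\sigma r^{1-\sigma})\quad\text{in }\calQ_{2/3}\text{ for all small }r,
\end{equation}
and proves (R1).

\subsection{Points that are not thin are regular}

\begin{proposition}\label{P.reg}
There is $\alpha=\alpha(d,\gamma,\kappa)>0$, and for $\eta\in(0,\frac1{10}]$ there are $c,C,r_\eta>0$, such that the following holds. Let $(x_0,t_0)\in\calQ_{2/3}$, and suppose that $x_0\in\Gamma(t_0)$ is not $\eta$-thin at some scale $r\le r_\eta$. Then in $B_{cr}(x_0)$ the set $\Omega(t_0)$ is the supergraph of a function $g$ with $|\nabla g|\le1$ and $[\nabla g]_{C^\alpha}\le Cr^{-\alpha}$. One can take $r_\eta\ge\eps$ if $\eps_0$ is small depending on $\eta$.
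\end{proposition}

\begin{proof}
Let $R:=r/\theta$ and $\omega:=a(\gamma-\kappa)/(1+\beta)$. By \eqref{dR}, $\delta^aR/\ell\le C(\ell/R)^\beta$ whenever $\ell\ge R^{1+\omega}$. So Corollary \ref{C.geo} gives:
\begin{equation}\label{flat}
\text{every }x\in\Gamma(t_0)\cap B_{cR}(x_0)\text{ is }C(\ell/R)^\beta\text{-flat at all scales }\ell\in[R^{1+\omega},cR].
\end{equation}

Fix such an $x$. Let $\bar\theta$ be the constant $\theta$ of Proposition \ref{P.geo} for $\eta=\frac1{10}$. Call $R'$ \emph{good} if $x$ is not $\frac1{10}$-thin at scale $\bar\theta R'$. For small good $R'$, \eqref{flat} holds at $x$ with $R'$ in place of $R$, and with constants that do not depend on $\eta$.

A point that is $\frac1{10}$-flat at some scale is not $\frac1{10}$-thin at that scale. So there is a fixed $q\in(0,1)$ such that, if $R'$ is small and good, all numbers in $[q^2R',qR']$ are good. By \eqref{flat}, for some $c'=c'(\eta)$ and small $r_\eta$, all numbers in $[qc'R,c'R]$ are good. By induction every $R'\le c'R$ is good.

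We now use \eqref{flat} for $R'$ with $\ell=(R')^{1+\omega}$. It shows that $x$ is $C\ell^\alpha$-flat at all scales $\ell\le(c'R)^{1+\omega}$, where $\alpha:=\omega\beta/(1+\omega)$. Together with \eqref{flat} for $R$, this shows that $x$ is $C(\ell/R)^\alpha$-flat at all scales $\ell\le cR$.

The conclusion is now standard. The directions of flatness at $x$ converge to a vector $e_x$, at rate $(\ell/R)^\alpha$, and $|e_x-e_{x'}|\le C(|x-x'|/R)^\alpha$. Near $x_0$, each line parallel to $e_{x_0}$ passes from the empty set to the saturated set. So it meets $\Gamma(t_0)$, and by flatness it does so only once. The resulting graph has normal $e_x$.
\end{proof}

Let $\Reg(t)$ be the set of points of $\Gamma(t)$ near which $\Omega(t)$ is a $C^{1,\alpha}$ supergraph, and let $\Sigma(t):=\Gamma(t)\setminus\Reg(t)$. By Proposition \ref{P.reg}, a point of $\Sigma(t)$ is $\eta$-thin at all scales $r\le r_\eta$. This proves (R2).

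For a.e.\ $t$ we have $-\Delta u=f$ in $\Omega(t)$, and $u>0$ there by \eqref{sig}. Also $u\in H^1$ vanishes a.e.\ outside $\Omega(t)$. Hence $u$ is $C^{1,\alpha}$ up to $\Reg(t)$ by \cite[Corollary 8.36]{GT}, and $|\nabla u|>0$ there by Hopf's lemma for $C^{1,\alpha}$ domains. Away from $\Sigma(t)$ we get $\mu_t=\Delta u+f\rho=|\nabla u|\calH^{d-1}|_{\Reg(t)}$.

Under the additional hypothesis of Theorem \ref{A}, no point is $\frac1{20\Lambda}$-thin at scale $\eps$. Proposition \ref{P.reg} then applies at every free boundary point with $r=\eps$. The uniform lower bound on $|\nabla u|$ follows from Hopf's lemma and \eqref{sig}. It remains to prove the estimates in (R3).

\subsection{Size of the singular set}

We combine a covering in the style of quantitative stratification \cite{CN} with the idea, used in \cite{FRS}, that a singularity is soon swept away.

Fix $\sigma\in(0,\frac\gamma2)$ and let $\tau(r):=C_\sigma r^{1-\sigma}$, as in \eqref{sig}. Let $r_k:=\eta^kr_0$, where $\eta$ is small and $r_0$ is small depending on $\eta$. Let $G_k$ be the set of $(x,t)\in\calQ_{1/2}$ such that $x\in\Gamma(t)$ is $\eta$-thin at the scales $4r_0,\dots,4r_{k-1}$. A \emph{$k$-tube} is a set
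\[
\{(x,t):t\in J,\ |x-X(t)|<r_k\},
\]
where $X$ is a streamline and $J$ is an interval with $|J|\le K\tau(r_k)$.

\begin{lemma}\label{L.cover}
The part of $G_{k+1}$ in a $k$-tube can be covered by at most $C(d)\eta^{1-d}$ $(k+1)$-tubes.
\end{lemma}

\begin{proof}
The number $L(r_k)|J|\le Cr_k^{\gamma-\sigma}$ is as small as we wish compared with $\eta$. Let $Z\subset B_{r_k}$ be the set of vectors $x-X(t)$, where $(x,t)$ ranges over the part of $G_{k+1}$ in the tube.

If $(x_1,t_1)$ is such a point, then at time $t_1$ the ball $B_{2r_k}(X(t_1))$ is saturated outside the $4r_{k+1}$-neighborhood of a hyperplane. Apply Lemma \ref{L.fill}(a) at scale $r_{k+1}$, in the frame moving with $X$. It shows that all vectors of $Z$ with times $t\ge t_1$ lie within $7r_{k+1}$ of one hyperplane. By choosing the earliest time, we see that every finite subset of $Z$ lies in such a slab. By compactness, so does $Z$.

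Cover $Z$ by $C(d)\eta^{1-d}$ balls of radius $r_{k+1}/4$. For each ball, choose a corresponding point of $G_{k+1}$ and a streamline $X'$ through it. On $J$, the vector $X'-X$ varies by less than $r_{k+1}/4$. So all points that correspond to this ball satisfy $|x-X'(t)|<r_{k+1}$. They are free boundary points, so by Lemma \ref{L.cross} their times differ by at most $K\tau(r_{k+1})$.
\end{proof}

Choose $\eta$ with $C(d)\eta^\sigma\le1$. The set $G_0$ is covered by finitely many $0$-tubes. So $G_k$ is covered by $N_k\le Cr_k^{1-d-\sigma}$ $k$-tubes. If $n_k(t)$ is the number of these whose interval contains $t$, then
\begin{equation}\label{nk}
\int n_k(t)\,dt\le N_kK\tau(r_k)\le Cr_k^{2-d-2\sigma}.
\end{equation}
Singular points belong to every $G_k$. We draw three consequences.

\smallskip

\emph{Dimension.} By \eqref{nk}, $\sum_kr_k^{d-2+3\sigma}n_k(t)<\infty$ for a.e.\ $t$. So $\Sigma(t)\cap B_{1/2}$ has upper Minkowski dimension at most $d-2+3\sigma$. Now let $\sigma\to0$ along a sequence.

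\smallskip

\emph{Area.} A regular point is not $\eta$-thin at small scales, so it lies in some $G_k\setminus G_{k+1}$. By Proposition \ref{P.reg}, $\Gamma(t)$ is then a graph of slope at most $1$ in a ball of radius $cr_k$ around it. Hence for a.e.\ $t$,
\[
\calH^{d-1}(\Gamma(t)\cap B_{1/2})\le C\sum_kr_k^{d-1}n_k(t).
\]
The right side is integrable by \eqref{nk}, since $2\sigma<1$.

\smallskip

\emph{Flux.} For a $k$-tube, use \eqref{sub} with $\phi=(2-|x-X(t)|/r_k)_+$. This gives $\int_J\mu_t(B_{r_k}(X(t)))\,dt\le Cr_k^d$. Since $N_kr_k^d\to0$, Fatou's lemma shows that $\mu_t(\Sigma(t)\cap B_{1/2})=0$ for a.e.\ $t$.

\smallskip

This proves (R3) and completes the proof of Theorem \ref{A}. \hfill$\Box$

\section{Global regularity and uniqueness}\label{S7}

In this section we prove Theorem \ref{B}.

\subsection{Existence}

This is standard, and we recall the argument. Let $A_n(s):=\frac n2(s-1)_+^2+\frac{s^2}{2n}$, and let $\rho_n\ge0$ solve the uniformly parabolic equation
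\[
\partial_t\rho_n=\Delta A_n'(\rho_n)+b_n\cdot\nabla\rho_n+f_n\rho_n,\qquad\rho_n(\cdot,0)=\chi_{\Omega_0},
\]
with mollified coefficients. Put $u_n:=n(\rho_n-1)_+$. The mass of $\rho_n$ is bounded on $[0,T]$. Hence so is $|\{u_n>0\}|$, and $\int u_n\le C\|\nabla u_n\|_2$. Testing with $A_n'(\rho_n)$ gives
\[
\frac d{dt}\int A_n(\rho_n)+\int|\nabla A_n'(\rho_n)|^2\le C\int A_n(\rho_n)+C\int u_n .
\]
So $u_n$ is bounded in $L^2H^1$, $(\rho_n-1)_+\to0$ in $L^\infty L^2$, and $\partial_t\rho_n$ is bounded in $L^2H^{-1}$. Along a subsequence, $u_n\rightharpoonup u$ in $L^2H^1$ and $\rho_n\to\rho$ in $C([0,T];H^{-1}_{loc})$. The inequality $u_n(\rho_n-1)\ge0$ passes to the limit and gives $u(1-\rho)=0$. Thus $(\rho,u)$ is a weak solution.

Every weak solution has bounded support on $[0,T]$. Indeed $\int_0^T\int_{B_4(y)}u\to0$ as $|y|\to\infty$, so we may apply Lemma \ref{L.fill}(c) at distant points on successive time intervals of length $\delta_0/(3\Lambda)$.

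\subsection{Continuation of non-degeneracy}

Let $(\rho,u)$ be \emph{any} weak solution with initial datum $\chi_{\Omega_0}$. We first extend it to negative times. Let $-\Delta u_0=1$ in $\Omega_0$ and $u_0=0$ outside. For $t<0$ put
\[
\rho=\chi_{\Omega_0},\qquad u=u_0,\qquad f=1,\qquad b=b_0,
\]
where $b_0$ is a bounded Lipschitz extension of $-\nabla u_0|_{\Omega_0}$. This is a stationary solution, so the extended pair is a weak solution for $t\le T$. After increasing $\Lambda$ in terms of $\Omega_0$, \eqref{L} holds for small $r$ with
\[
L(r):=C\max\{\Lambda\log(1/r),\ \lambda r^{\gamma-1}\}.
\]

Take $\kappa:=\gamma/2$ and the constants in \eqref{par}. Define $\tau_\eps(r):=\delta_*L(\eps)^{-1}(r/\eps)^{1-\kappa}$, and consider the statement
\[
P(\eps,T_0):\qquad N(r,\tau_\eps(r))\text{ holds in }\R^d\times(-\infty,\min\{T_0,T\}]\text{ for all }r\le\eps .
\]
By Hopf's lemma, $\fint_{B_r(x)}u_0\ge cr$ for $x\in\overline{\Omega_0}$ and small $r$. For $r\le\eps$ we have $r/\tau_\eps(r)\le\eps L(\eps)/\delta_*$, which tends to $0$ with $\eps$. So $P(\eps_1,0)$ holds for some $\eps_1>0$, which can be chosen independently of $\lambda\in[0,1]$.

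\begin{proposition}\label{P.cont}
There is $C_1=C_1(d,\gamma,\Lambda)$ such that, for $\eps\le\eps_1$, $P(\eps,T_0)$ implies $P(\eps',T_0')$, where
\[
\eps':=\eps\,(C_1L(\eps))^{-2/\gamma},\qquad T_0':=T_0+\frac{\delta_1}{2L(\eps')} .
\]
\end{proposition}

\begin{proof}
Let $t_0\le\min\{T_0',T\}$ and $R\in[\eps',\eps]$. Put $t_1:=\min\{t_0,T_0\}-K\tau_\eps(R)$. By \eqref{L} and \eqref{par},
\[
L(R)(t_0-t_1)\le\frac{\delta_1}2+K\delta_*(R/\eps)^{\gamma-\kappa}\le\delta_1 .
\]
Corollary \ref{C.geo} requires non-degeneracy only up to time $t_1+K\tau_\eps(R)\le T_0$. It shows that, up to the later time $\min\{T_0',T\}$, every point of the support has $\eta$-half balls at all scales in $[\theta\eps',\theta\eps]$.

A half ball at scale $r$ contains a saturated ball of radius $r/4$, in which $-\Delta u\ge\Lambda^{-1}$. Hence $N(r,C\Lambda)$ holds for all $r\in[\eps',\theta\eps/4]$. Starting from the scales in $[\vartheta\theta\eps/4,\theta\eps/4]$ and iterating \eqref{step}, we improve this to
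\[
N\big(r,C_2(r/\eps)^{1-\kappa}\big)\qquad\text{for }r\in[\eps',\theta\eps/4],
\]
with $C_2=C_2(d,\gamma,\Lambda)$. On the other hand, \eqref{L} gives
\[
L(\eps')(\eps'/\eps)^{1-\kappa}\le L(\eps)(\eps'/\eps)^{\gamma-\kappa}=1/C_1 .
\]
So if $C_1$ is large, then $C_2(r/\eps)^{1-\kappa}\le\tau_{\eps'}(r)$ and $M\eps'\le\theta\eps/4$. Thus $N(r,\tau_{\eps'}(r))$ holds for $r\in[\eps',M\eps']$. Proposition \ref{P.iter} extends it to all smaller $r$.
\end{proof}

{\bf Proof of Theorem \ref{B}(ii):} Start from $(\eps_1,T_1)$ with $T_1=0$, and iterate Proposition \ref{P.cont}. This gives sequences $\eps_n$ and $T_n$ that do not depend on the solution. Set $T_*(\lambda):=\lim T_n>0$.

If $\lambda=0$, then $y_n:=\log(1/\eps_n)$ satisfies $y_{n+1}=y_n+\frac2\gamma\log(Cy_n)$. Hence $y_n\le Cn\log(n+1)$, and
\[
T_*(0)=\sum_{n\ge2}\frac{c}{y_n}=\infty .
\]
For any given $n$ and all sufficiently small $\lambda$, the function $L$ agrees on $[\eps_n,\eps_1]$ with the one for $\lambda=0$. The first $n$ terms of the sequences are then unchanged. Hence $T_*(\lambda)\to\infty$ as $\lambda\to0$.

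If $T<T_*(\lambda)$, then $P(\eps_n,T)$ holds for some $n$. So \eqref{hyp} holds at all small scales and for a.e.\ $t\le T$, with a larger $\Lambda$. Finitely many applications of Theorem \ref{A} show that every weak solution is partially regular. \hfill$\Box$

\subsection{Uniqueness}

Let $(\rho_i,u_i)$, $i=1,2$, be weak solutions on $[0,T]$ with initial datum $\chi_{\Omega_0}$, where $T<T_*(\lambda)$. Both are partially regular. In particular $\rho_i\in L^1(0,T;BV)$ and
\[
\partial_t\rho_i=\mu_i+b\cdot D\rho_i,\qquad\mu_i=|\nabla u_i|\,\calH^{d-1}|_{\Reg_i(t)} .
\]
The total mass of $\mu_i$ is $\int f\rho_i$, which is bounded. For a.e.\ $t$ the closed set $\Sigma:=\Sigma_1(t)\cup\Sigma_2(t)$ is $\calH^{d-1}$-null, so it is null for both $\mu_i$. We estimate
\[
J(t):=\int\rho_1(1-\rho_2).
\]

\smallskip

\noindent$\circ$ {\it The drift.} Let a superscript $s$ denote convolution in $x$ with a radial mollifier of width $s$. For $J_s:=\int\rho_1(1-\rho_2^s)$ we compute
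\[
J_s'=\int(1-\rho_2^s)\,d\mu_1-\int\rho_1^s\,d\mu_2-\int\rho_1(1-\rho_2^s)\dv b+\int\rho_1\big(b\cdot\nabla\rho_2^s-(b\cdot D\rho_2)^s\big).
\]
The last term is the commutator of \cite{DL}. Here it is at most $Cs^\gamma|D\rho_2(\cdot,t)|(\R^d)$, which tends to zero in $L^1(0,T)$ by (R3).

Outside $\Sigma$, the function $\rho_i^s$ converges to the function $\bar\rho_i$ that equals $1$ on $\Omega_i(t)$, $\frac12$ on $\Reg_i(t)$, and $0$ outside $S_i(t)$. By dominated convergence,
\begin{equation}\label{J}
J(t)\le\int_0^t\Big(\int(1-\bar\rho_2)\,d\mu_1-\int\bar\rho_1\,d\mu_2+\Lambda J\Big)dt' .
\end{equation}

\smallskip

\noindent$\circ$ {\it The pressure.} We use Kato's inequality for measures, as in \cite{BP}. Fix a time at which (R3) holds for both solutions. The function $q:=u_1-u_2\in H^1$ has compact support and is continuous outside $\Sigma$. The measure
\[
\Delta q=\mu_1-\mu_2-f(\rho_1-\rho_2)
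\]
does not charge $\Sigma$. By mollification, $\int\psi\,d\Delta q=-\int\nabla\psi\cdot\nabla q$ for every bounded, compactly supported $\psi\in H^1$ that is continuous outside $\Sigma$.

Take $\psi=\phi\min\{q_+/s,1\}$ and $\psi=\phi\min\{(q+s)_+/s,1\}$, with $0\le\phi\in C_c^\infty$, and let $s\to0$. This gives
\[
\Delta q_+\ge\chi_{\{q>0\}}\Delta q\qquad\text{and}\qquad\Delta q_+\ge\chi_{\{q\ge0\}}\Delta q .
\]
So $\Delta q_+$ is a measure, of total mass zero, and
\begin{equation}\label{kato}
\int\Theta\,d\Delta q\le0\qquad\text{for every Borel function }\Theta\text{ with }\chi_{\{q>0\}}\le\Theta\le\chi_{\{q\ge0\}}\text{ outside }\Sigma .
\end{equation}
Choose $\Theta:=1-\bar\rho_2$ on $\Reg_1(t)\setminus\Sigma$, $\Theta:=\bar\rho_1$ on $\Reg_2(t)\setminus\Sigma$, and $\Theta:=\chi_{\{q>0\}}$ elsewhere. The first two definitions agree where both apply, since both give $\frac12$. The choice is admissible:
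\begin{itemize}
\item on $\Reg_1(t)\cap\Omega_2(t)$ we have $q<0$ and $\Theta=0$;
\item on $\Reg_2(t)\cap\Omega_1(t)$ we have $q>0$ and $\Theta=1$;
\item on the rest of $(\Reg_1(t)\cup\Reg_2(t))\setminus\Sigma$ we have $q=0$.
\end{itemize}
Therefore \eqref{kato} gives
\[
\int(1-\bar\rho_2)\,d\mu_1-\int\bar\rho_1\,d\mu_2\le\int\Theta f(\rho_1-\rho_2)\le\Lambda J .
\]
By \eqref{J} and Gronwall's inequality, $J\equiv0$. So $\rho_1\le\rho_2$, and by symmetry $\rho_1=\rho_2$. The equation then gives $\Delta(u_1-u_2)=0$, so $u_1=u_2$. This proves Theorem \ref{B}(i). \hfill$\Box$

\begin{remark}
For two different smooth initial patches, the same proof gives
\[
\int(\rho_1-\rho_2)_+(\cdot,t)\le e^{2\Lambda t}\int(\rho_1-\rho_2)_+(\cdot,0)
\]
up to the smaller of the two times $T_*$. In particular the comparison principle holds in this class.
\end{remark}

\end{document}
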